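\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\1{\mathbf 1}
\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}\def\Y{\mathbf Y}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\l{\lambda}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Po}{Po}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bfseries The Largest Star of Empty Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-degree of a finite set in $\R^d$ is the largest number of its empty simplices that share $k$ vertices. Reitzner and Temesvari proved that $n$ uniform random points in a convex body have expected $d$-degree of order $n$. We show that this expectation is $(\gamma+o(1))n$ with $0.85<\gamma<1$ for $d=2$, $n-(c+o(1))\sqrt n$ for $d=3$, $n-4-c+o(1)$ for $d=4$, and $n-d-o(1)$ for $d\ge5$. More generally, we find the limit law and the asymptotic expectation of the $k$-degree for every $1\le k\le d$ and every convex body. Their conjecture that the order is $n^{d-k}$ for $k<d$ holds if and only if $k=1$.
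\end{abstract}

\section{Introduction and main results}

Let $d\ge2$ and let $X\subset\R^d$ consist of $n$ points in general position. Write $[A]$ for the convex hull and $A^o$ for the interior of a set $A$. A simplex spanned by $d+1$ points of $X$ is \emph{empty} if its interior misses $X$. For a $k$-element subset $\x\subset X$, $1\le k\le d$, which we call a \emph{base}, let $\deg_k(\x)$ count the empty simplices whose vertex set contains $\x$. These simplices form the star over $\x$. The size of the largest star is
\[
\deg_k(X)=\max_{\x}\deg_k(\x)\le\binom{n-k}{d-k+1}.
\]

This quantity goes back to a question of Erd\H os \cite{Er} on the case $k=d=2$. We study it for a set $\xi_n$ of $n$ independent uniform points in a convex body $K\subset\R^d$. By affine invariance we assume throughout that $K$ has volume $\l_d(K)=1$.

The bound $\E\deg_d(\xi_n)\ge cn/\ln n$ is due to B\'ar\'any, Marckert and Reitzner \cite{BMR} in the plane and to Temesvari \cite{Te} in general. Reitzner and Temesvari \cite{RT} improved it to
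\[
c(d,K)\,n\le\E\deg_d(\xi_n)\le n,
\]
with the asymptotic constant $0.11$ for the disc. The total number of empty simplices has since been studied further, see Balko, Scheucher and Valtr \cite{BSV}, but we know of no sharper result on the largest star. Our first theorem gives its exact asymptotics.

\begin{theorem}\label{th:d}
For every convex body $K\subset\R^d$, as $n\to\infty$,
\[
\E\deg_d(\xi_n)=\begin{cases}
(\gamma+o(1))\,n,& d=2,\\
n-\big(\tfrac12\sqrt{\pi/\beta}+o(1)\big)\sqrt n,& d=3,\\
n-4-\sum_{j\ge1}e^{-\beta j(j+1)}+o(1),& d=4,\\
n-d-O(n^{2-d/2}),& d\ge5,
\end{cases}
\]
with explicit constants $\gamma=\gamma(K)\in(0.85,1)$ and $\beta=\beta(K)>0$. In particular, for $d\ge5$, with probability tending to one some $d$ points of $\xi_n$ form an empty simplex with every other point.
\end{theorem}

As in \cite{BMR,Te,RT}, the star is built over a small base. Those papers use bases with short edges. We use bases of small volume, which for $d\ge3$ are far more numerous.

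For $k<d$, Reitzner and Temesvari conjectured that $\E\deg_k(\xi_n)=\Theta(n^{d-k})$ (Conjecture 1.6 in the arXiv version of \cite{RT}). Our result for general $k$ needs some notation. Put
\[
m=d-k+1,\qquad q=d-k+2,\qquad \nabla(x_1,\dots,x_j)=(j-1)!\,\l_{j-1}([x_1,\dots,x_j]),
\]
where $\l_0$ is counting measure. The letters $Y,Y_i,Y_i'$ denote independent uniform points in $K$. Let $\cF$ be the compact space of $(k-1)$-flats meeting $K$. For $F=\aff\x\in\cF$, the ratio $W_F=\l_d([\x,Y_1,\dots,Y_m])/\nabla(\x)$ depends on $\x$ only through $F$. Set
\[
\varphi_F(t)=\E e^{-tW_F},\qquad b(F)=\frac{\E W_F}{m!},\qquad\text{and, for $k<d$,}\quad a(F)=\lim_{t\to\infty}t\varphi_F(t).
\]
The limit exists by Lemma \ref{le:a}. For $k\ge2$ let $E=\aff(Y_1,\dots,Y_{k-1})$, let $U$ be a uniform unit vector orthogonal to $E$, and let $\kappa_q$ be the volume of the unit ball in $\R^q$. Define a finite measure on $\cF$ by
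\[
\nu(B)=\frac{\kappa_q}{k!}\,\E\left[\frac{\l_{k-2}(K\cap E)}{\nabla(Y_1,\dots,Y_{k-1})^q}\,\1(E+\R U\in B)\right].
\]
Finally, with $\varphi_F^{-1}$ the inverse function and $0<s<1$, let
\[
\alpha=\int a^q\,d\nu,\qquad \beta=\int b^{-q}\,d\nu,\qquad
\Phi(s)=\exp\Big(-\int\varphi_F^{-1}(s)^q\,\nu(dF)\Big).
\]

\begin{theorem}\label{th:k}
Let $2\le k\le d$ and $\Delta_n=\binom{n-k}m-\deg_k(\xi_n)$. As $n\to\infty$, the following hold.
\begin{itemize}
\item[(i)] If $k<q$, then $\P\big(m!\,n^{-(d-k+k/q)}\deg_k(\xi_n)\le s\big)\to e^{-\alpha s^{-q}}$ for $s>0$.
\item[(ii)] If $k=q$, then $\P\big(m!\,n^{-m}\deg_k(\xi_n)\le s\big)\to\Phi(s)$ for $0<s<1$.
\item[(iii)] If $q<k<q^2$, then $\P\big(n^{k/q-q}\Delta_n>s\big)\to e^{-\beta s^q}$ for $s>0$.
\item[(iv)] If $k=q^2$, then $\P(\Delta_n\ge j)\to e^{-\beta j(j+1)\cdots(j+q-1)}$ for $j=1,2,\dots$
\item[(v)] If $k>q^2$, then $\E\Delta_n=O(n^{q-k/q})$, so that $\P(\Delta_n=0)\to1$.
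\end{itemize}
In (i)--(iv) the expectations converge to those of the limit laws.
\end{theorem}

\begin{remark}
It follows that $\E\deg_k(\xi_n)=\Theta\big(n^{d-k+\min\{1,\,k/(d-k+2)\}}\big)$ for $2\le k\le d$. So the conjecture fails for all $2\le k\le d-1$ and all $K$.
\end{remark}

For $k=1$, \cite{RT} gives the order $n^{d-1}$ when $d\ge3$, and bounds of order $n$ and $n\sqrt{\ln n}$ when $d=2$. We remove the logarithm and identify the limit.

\begin{theorem}\label{th:1}
Let $f(x)=\int_{S^{d-1}}\l_{d-1}(K\cap(x+u^\perp))^d\,du$, where $du$ is surface measure. For every $d\ge2$,
\[
n^{1-d}\deg_1(\xi_n)\longrightarrow M:=\max_{x\in K}f(x)\qquad\text{in }L^1 .
\]
In the plane $68/9\le M\le8$, and $M=8$ if $K$ is centrally symmetric.
\end{theorem}

\section{Proof of Theorem \ref{th:d} and Theorem \ref{th:k}}

\subsection{Preliminaries}

Constants $c,C>0$ may depend on $K$ and on fixed parameters. They never depend on $n$ or on the points and flats considered. We write $\E_\x$ for expectation given the points of a base $\x\subset\xi_n$.

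A uniform point lies within distance $r$ of a flat of codimension $j$ with probability at most $Cr^j$. Moreover $\nabla(\x,y)=\nabla(\x)\dist(y,\aff\x)$. Let $\x$ be an affinely independent $i$-tuple and $\Y=(Y_1,\dots,Y_{j-i})$, where $i<j\le d+1$. Adding one point at a time gives
\begin{equation}\label{eq:basic}
\E\nabla(\x,\Y)^{-s}\le C\nabla(\x)^{-s}\quad(0\le s<d-j+2),\qquad
\P(\nabla(\x,\Y)\le u)\le C\Big(\frac u{\nabla(\x)}\Big)^{d-j+2}.
\end{equation}
In particular $\nu$ is finite and $\P(W_F\le u)\le Cu$. Since also $W_F\le C$, we have $\varphi_F(t)\le C/t$ and $c\le b(F)\le C$. We shall also use that, for fixed $j$ and large $n$,
\begin{equation}\label{eq:exp}
|(1-v)^{n-j}-e^{-nv}|\le Cn^{-1}e^{-nv/2},\qquad 0\le v\le1 .
\end{equation}
This follows from $0\le e^{-Nv}-(1-v)^N\le Nv^2e^{-(N-1)v}$ and $e^{jv}-1\le Cv$.

\begin{lemma}\label{le:a}
For $k<d$, $t\varphi_F(t)$ converges uniformly on $\cF$, as $t\to\infty$, to a positive continuous function $a$. For $k=1$ we have $a(\{x\})=d!\,f(x)$.
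\end{lemma}

\begin{proof}
For $F=\aff\x$ put $R=\nabla(\x,Y_1,\dots,Y_{m-1})/\nabla(\x)$, and let $H=\aff(\x,Y_1,\dots,Y_{m-1})$ have unit normal $u$. Then $W_F=R\dist(Y_m,H)/d!$, so
\[
t\varphi_F(t)=\E\,\frac{d!}R\int_\R e^{-|s|}\,\l_{d-1}\Big(K\cap\Big(H+\frac{d!\,s}{tR}u\Big)\Big)\,ds .
\]
By \eqref{eq:basic}, $1/R$ is bounded in $L^{3/2}$, uniformly in $F$. The section volume is bounded, and it is continuous at $H$ because $H$ contains the interior point $Y_1$. Hence $F_i\to F$ and $t_i\to\infty$ imply
\[
t_i\varphi_{F_i}(t_i)\to a(F)=2\,d!\,\E[\l_{d-1}(K\cap H)/R].
\]
By compactness this is the first claim. For the second, take $x$ as the origin and use the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW},
\[
\int_{(\R^d)^{d-1}}g(\y)\,d\y=\frac12\int_{S^{d-1}}\int_{(u^\perp)^{d-1}}g(\y)\nabla(0,\y)\,d\y\,du.\qedhere
\]
\end{proof}

Put $\ell=\ln^2n$. Call a $d$-simplex \emph{small} if its volume is at most $\ell/n$.

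\begin{lemma}\label{le:good}
There is an event $\cG$ with $\P(\cG^c)\le Ce^{-c\ell}$ on which every empty simplex is small, and every $j$-element set $\x\subset\xi_n$, $j\le d$, belongs to the vertex sets of at most $C\ell n^{d-j}/\nabla(\x)$ small simplices spanned by $\xi_n$.
\end{lemma}

\begin{proof}
The first property fails with probability at most $n^{d+1}(1-\ell/n)^{n-d-1}$. Given $\x$, the proportion $P$ of small simplices among all simplices over $\x$ is a $U$-statistic of order $d+1-j$. By \eqref{eq:basic}, its mean $p$ is at most $C_0\ell/(n\nabla(\x))$. Let $N=\lfloor(n-j)/(d+1-j)\rfloor$. As observed by Hoeffding \cite[Section 5]{Ho}, $NP$ is an average, over all orderings of the points, of binomial variables with parameters $N$ and $p$. Jensen's inequality gives $\E_\x e^{NP}\le e^{2Np}$. So $NP>3C_0\ell/\nabla(\x)$ has probability at most $e^{-c\ell}$. Now sum over $\x$.
\end{proof}

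For the rest of this section $k\ge2$. To a base $\x$ we attach $t=t(\x)=n^{k/q}\nabla(\x)$ and $F=\aff\x$. By \eqref{eq:basic},
\begin{equation}\label{eq:count}
\E\,\#\{\x: t(\x)\le u\}\le Cu^q,\qquad u>0 .
\end{equation}
Fix $A\ge1$. A base is \emph{thin} if $t\le A$ and all its nonempty proper subsets have $\nabla\ge n^{-1/(2q)}$. Again by \eqref{eq:basic},
\begin{equation}\label{eq:thin}
\P\big((Y_1,\dots,Y_k)\text{ is thin}\mid Y_1,\dots,Y_j\big)\le Cn^{-k+1/2},\qquad1\le j<k .
\end{equation}
Let $\Lambda(dt,dF)=qt^{q-1}dt\,\nu(dF)$. The next lemma is an analogue of the Poisson limits for close pairs, smallest triangles and smallest full-dimensional simplices in \cite{SB,GJ,ST}.

\begin{lemma}\label{le:poisson}
\begin{itemize}
\item[(a)] The expected number of bases with $t\le A$ that are not thin tends to zero.
\item[(b)] If $0\le g_n\le1$ and $g_n\to g$ $\Lambda$-almost everywhere, then for $\x=(Y_1,\dots,Y_k)$,
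\[
\binom nk\E[g_n(t,F);\,\x\text{ thin}]\to\int_{t\le A}g\,d\Lambda .
\]
\item[(c)] Select some thin bases by a rule which may depend on all of $\xi_n$ but not on the labels. Suppose that for every $r$, the probability $p_{n,r}$ that $r$ given disjoint bases are selected satisfies $\binom nk^rp_{n,r}\to\mu^r$. Then no base is selected with probability $e^{-\mu}+o(1)$.
\item[(d)] If $B_n\subset[0,A]\times\cF$ and $\1_{B_n}\to\1_B$ almost everywhere, then no base has $(t,F)\in B_n$ with probability $e^{-\Lambda(B)}+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nabla'=\nabla(Y_1,\dots,Y_{k-1})$. Then $(\nabla')^{-q}$ is integrable by \eqref{eq:basic}. A base as in (a) has a $(k-1)$-subset with $\nabla<Cn^{-1/(2q)}$. The expected number of such bases is thus at most $C\,\E[(\nabla')^{-q};\nabla'<Cn^{-1/(2q)}]\to0$.

By (a), thinness may be replaced by $t\le A$ in (b). Substitute $Y_k=w+tn^{-k/q}u/\nabla'$, where $w\in E$ and $u$ is a unit vector in the $q$-dimensional space $E^\perp$. The expression in (b) becomes
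\[
\binom nkn^{-k}\,\E\Big[(\nabla')^{-q}\int_0^A\!\!\int g_n(t,E+\R u)\,\l_{k-2}\big(K\cap(E+tn^{-k/q}u/\nabla')\big)\,t^{q-1}du\,dt\Big].
\]
As $E$ meets $K^o$, dominated convergence gives (b).

For (c), let $T$ be the number of thin bases, and count sequences of thin bases one member at a time. A member disjoint from its predecessors contributes a factor $O(1)$ to the expected count, by \eqref{eq:count}. So does a member contained in their union. Any other member contributes $O(n^{k-1}n^{-k+1/2})=O(n^{-1/2})$, by \eqref{eq:thin}. Hence all moments of $T$ are bounded, and the thin bases are pairwise disjoint with probability $1-o(1)$. By the Cauchy--Schwarz inequality, overlapping bases contribute $o(1)$ to the $r$-th factorial moment of the number of selected bases. This moment therefore tends to $\mu^r$, and the number converges to $\Po(\mu)$.

Part (d) follows from (a)--(c), because disjoint bases are independent.
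\end{proof}

\subsection{The case $k\le q$}

Put $N=\binom{n-k}m$ and $\theta=n^{k/q-1}(1+1/t)$. Note that $\theta\ge1/(n\nabla(\x))$.

\begin{lemma}\label{le:var}
If $2\le k\le q$, then $\E_\x\big(\deg_k(\x)-N\varphi_F(n\nabla(\x))\big)^2\le Cn^{2m-1/(4d)}\theta^2$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_F(n\nabla(\x))\le C\theta$. By \eqref{eq:exp}, $\E_\x\deg_k(\x)=N(\varphi+O(\theta/n))$. In the second moment, pairs of simplices with a common vertex outside $\x$ contribute at most $Cn^{2m-1}\theta\le Cn^{2m-k/q}\theta^2$.

Now let $S=[\x,\Y]$ and $S'=[\x,\Y']$ be independent, with volumes $V$ and $V'$. It suffices to show that both are empty with probability at most $\varphi^2+Cn^{-1/(4d)}\theta^2$. By \eqref{eq:exp} and $\l_d(S\cup S')\ge(V+V')/2$, this probability is at most
\begin{equation}\label{eq:two}
\varphi^2+C\theta^2/n+\E\big[n\l_d(S\cap S')e^{-n(V+V')/2}\big].
\end{equation}
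By John's theorem, $S$ lies in a slab of width at most $CV^{1/d}$. Let $u$ be its unit normal. The width of $S'$ in direction $u$ is at least $w=|\langle Y_1'-x_1,u\rangle|$, so the sections of $S'$ orthogonal to $u$ have volume at most $dV'/w$. Therefore
\[
\l_d(S\cap S')\le V'\min\{1,CV^{1/d}/w\}\le CV'V^{1/(4d)}w^{-1/4},
\]
and the last term of \eqref{eq:two} is at most $Cn^{-1/(4d)}\E[e^{-nV/4}e^{-nV'/4}w^{-1/4}]$. Since $\E e^{-nV/4}\le C\theta$, it remains to see that $\E[e^{-nV'/4}w^{-1/4}]\le C\theta$ for fixed $u$.

If $m=1$, then $k=q=2$ and $\theta\ge1$, so this is clear. If $m\ge2$, we integrate over $Y_m'$ and apply H\"older's inequality and \eqref{eq:basic} to get the bound
\[
\frac Cn\,\big\|\nabla(\x,Y_1',\dots,Y_{m-1}')^{-1}\big\|_{3/2}\,\|w^{-1/4}\|_3\le C\theta.\qedhere
\]
\end{proof}

Let $\sigma_n=n^{d-k+k/q}$. We claim that
\begin{equation}\label{eq:approx}
\E\max_\x\big|\deg_k(\x)-N\varphi_F(n\nabla(\x))\big|=o(\sigma_n).
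\end{equation}
By Lemma \ref{le:var} and \eqref{eq:count}, the sum of these deviations over the bases with $t\le\ell^2$ has mean at most $C\sigma_nn^{-1/(8d)}\ell^{2q}$. For $t>\ell^2$, both terms are at most $C\sigma_n/\ell$ on $\cG$. The contribution of $\cG^c$ is negligible, and \eqref{eq:approx} follows.

We may thus replace $m!\deg_k(\xi_n)/\sigma_n$ by
\[
G_n=\max_\x n^{1-k/q}\varphi_F(n^{1-k/q}t)\le\max_\x C/t .
\]
Only bases with $t\le C/s$ matter for the event $G_n>s$. By \eqref{eq:count}, $\P(G_n>s)\le Cs^{-q}$, so $(G_n)$ is uniformly integrable. The function being maximized tends to $a(F)/t$ if $k<q$, and equals $\varphi_F(t)$ if $k=q$. We have $\Lambda(a(F)/t>s)=\alpha s^{-q}$ and $\Lambda(\varphi_F(t)>s)=-\ln\Phi(s)$. Lemma \ref{le:poisson}(d) now proves (i) and (ii), including the convergence of the means.

\subsection{The case $k>q$}

Put $\tau_n=n^{q-k/q}$, so that $n^q\nabla(\x)=\tau_nt$. Let $\Delta(\x)$ be the number of nonempty simplices over $\x$. Then $\Delta_n=\min_\x\Delta(\x)$.

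A $q$-element set $\{y_1,\dots,y_m,z\}$ \emph{blocks} $\x$ if $z\in[\x,\y]^o$; the set then determines $z$. For small $\eta\ge0$, a blocking set is \emph{$\eta$-central} if $\l_d([\x,\y])\ge\eta\nabla(\x)$ and all barycentric coordinates of $z$ are at least $\eta$. Let $Q_\eta(\x)$ count the $\eta$-central sets in $\xi_n$. Then
\begin{equation}\label{eq:meanQ}
\E_\x Q_\eta=c_n\tau_nt\,b_\eta(F),\qquad
b_\eta(F)=\frac{(1-(d+1)\eta)^d}{m!}\,\E[W_F;W_F\ge\eta]=b(F)+O(\eta),
\end{equation}
where $c_n=n^{-q}(n-k)(n-k-1)\cdots(n-k-m)\to1$.

\begin{lemma}\label{le:mom}
For $\eta>0$, an integer $p\ge1$ and $\mu\ge\max\{1,\tau_nt\}$,
\[
\E_\x(Q_\eta-\E_\x Q_\eta)^{2p}\le C\mu^{2p}(\mu^{-p}+n^{-p}).
\]
\end{lemma}

\begin{proof}
Given $q-1$ points of $K$, the points that complete them to an $\eta$-central set fill a volume of at most $C\nabla(\x)$. This is clear if the missing point is $z$. If it is $y_m$, then $y_m$ lies in the image of $[\x,y_1,\dots,y_{m-1},z]$ under the homothety with centre $z$ and ratio $-1/\eta$.

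Expand the moment as a sum of products of $2p$ centred indicators of $q$-sets. A product has mean zero unless each of its sets meets another one. Each factor is bounded, and its absolute value integrates to at most $C\nabla(\x)$ over any single point. Consider a connected family of $s\ge2$ sets, ordered so that each set after the first meets an earlier one. The first set contributes $Cn^q\nabla(\x)\le C\mu$ to the sum. A later set contributes $Cn^{q-1}\nabla(\x)\le C\mu/n$ if it contains a new point, and $C$ otherwise. So the family contributes at most
\[
C\mu(1+\mu/n)^{s-1}\le C\mu^s(\mu^{-1}+n^{-1})^{s/2}.
\]
Multiplying over the connected components proves the lemma.
\end{proof}

\begin{lemma}\label{le:large}
Let $q<k\le q^2$. With probability at least $1-C/A-o(1)$, every base with $t>A$ has $\Delta(\x)\ge cA\tau_n$. Here $c$ and $C$ do not depend on $A$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $b_\eta\ge c$, and let $p=k+q+1$. Since $\tau_n\ge1$, Lemma \ref{le:mom} shows that a base with $t>A$ has $Q_\eta<\frac12\E_\x Q_\eta$ with probability at most $C(t^{-p}+n^{-p})$. By \eqref{eq:count}, outside an event of probability $C/A+o(1)$, all these bases satisfy $Q_\eta\ge cn^q\nabla(\x)$.

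Fix $0<\delta<k/q-1$. A simplex of volume $V$ contains at least $j$ further points with probability at most $(enV/j)^j$. By a union bound, with probability $1-o(1)$ every simplex spanned by $\xi_n$ contains at most $C(1+n^{1+\delta}V)$ points. Simplices over $\x$ have $V\le C\nabla(\x)$. Hence, for large $n$,
\[
\Delta(\x)\ge cn^q\min\{\nabla(\x),n^{-1-\delta}\}\ge cA\tau_n.\qedhere
\]
\end{proof}

The difference $Q_0(\x)-\Delta(\x)\ge0$ is at most the number of choices of a simplex over $\x$ and two points inside it. This number has conditional mean at most $Cn^{m+2}\nabla(\x)^2=C\tau_nt^2n^{1-k/q}$. Together with \eqref{eq:meanQ} we obtain
\begin{equation}\label{eq:DQ}
\limsup_{n\to\infty}\ \tau_n^{-1}\,\E\sum_{t(\x)\le A}|\Delta(\x)-Q_\eta(\x)|\le C_A\eta,
\end{equation}
where $C_A$ does not depend on $\eta$.

\subsubsection{The limit law for $q<k<q^2$}

Here $\tau_n\to\infty$. Apply Lemma \ref{le:mom} with $p=1$ and $\mu=A\tau_n$, and let $\eta\to0$ in \eqref{eq:meanQ} and \eqref{eq:DQ}. This gives
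\[
\max_{t(\x)\le A}|\Delta(\x)/\tau_n-t\,b(F)|\to0\qquad\text{in probability}.
\]
For large $A$, the set $\{t\,b(F)\le s\}$ lies in $\{t\le A\}$, and its $\Lambda$-measure is $\beta s^q$. Lemmas \ref{le:poisson}(d) and \ref{le:large} give (iii) on letting $A\to\infty$.

\subsubsection{The limit law for $k=q^2$}

Here $\tau_n=1$, and thin bases have $\nabla\le An^{-q}$. Fix $j\ge1$ and $\eta>0$, and select the thin bases with $Q_\eta<j$. To apply Lemma \ref{le:poisson}(c), condition $r$ disjoint bases $\x^1,\dots,\x^r$ to be thin. They remain independent. By \eqref{eq:thin} and Lemma \ref{le:poisson}(b),
\begin{equation}\label{eq:dens}
\text{any fewer than $k$ points of one base have joint density at most $Cn^{1/2}$.}
\end{equation}
As $q<k$, the expected number of sets that block $\x^i$ and use $h\ge1$ points of the other bases is at most $Cn^{q-h}n^{h/2}n^{-q}=o(1)$. So we need only count sets formed by the remaining $n-rk$ points.

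We use the following theorem of Arratia, Goldstein and Gordon \cite[Theorem 2]{AGG}. Let $(I_v)$ be finitely many indicators, where $I_v$ is independent of $(I_w)_{w\notin B_v}$ and $v\in B_v$. Then their total variation distance from independent Poisson variables with the same means is at most
\[
4\sum_v\sum_{w\in B_v}\big(\E I_v\,\E I_w+\1(w\ne v)\,\E I_vI_w\big).
\]
Given the bases, we apply this to the indicators that a $q$-set $\z$ is $\eta$-central for $\x^i$. Two indicators are neighbours if their $q$-sets meet. The products of means sum to $O(1/n)$. So do the terms with two different $q$-sets, by the first paragraph of the proof of Lemma \ref{le:mom}.

There remain the terms in which one set $\z=\{\y,z\}$ is central for two bases $\x$ and $\x'$. Project orthogonally along $\aff\x$. The simplex $[\x,\y]$ maps to an $m$-simplex with $\nabla\ge\eta$, and the image of $[\z]$ fills at least a proportion $\eta$ of it. Thus $\nabla(\z)\ge\eta^2$. Since $\z$ also blocks $\x'$, the $d+1$ points $\z,x_1',\dots,x_{k-1}'$ lie in a simplex over $\x'$, so they have $\nabla\le Cn^{-q}$. For given $\z$, this has probability $O(n^{1/2-q})$ over $\x'$, by \eqref{eq:basic} and \eqref{eq:dens}. The sum of the remaining terms therefore has mean $o(1)$.

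So, up to an error $o(1)$, the counts $Q_\eta(\x^i)$ are conditionally independent Poisson variables with means $t\,b_\eta(F)$. By Lemma \ref{le:poisson}(b) and (c), the probability that no base is selected tends to
\[
\exp\Big(-\int_{t\le A}\P\big(\Po(t\,b_\eta(F))<j\big)\,d\Lambda\Big).
\]
Let $\eta\to0$, using \eqref{eq:DQ} and Lemma \ref{le:poisson}(a). Then let $A\to\infty$, using Lemma \ref{le:large}. The integral tends to
\[
\beta\sum_{i=0}^{j-1}\frac{q\,\Gamma(q+i)}{i!}=\beta\,j(j+1)\cdots(j+q-1),
\]
which proves (iv).

\subsubsection{The expectation of $\Delta_n$}

Let $p_n(v)$ be the probability that all bases in $\xi_n$ have $\nabla\ge v$. By Lemma \ref{le:poisson}(d) and the boundedness of $\nabla$, there is $C_1$ with $p_i(C_1i^{-k/q})\le\frac12$ for all $i\ge k$. Splitting $\xi_n$ into independent groups of $\max\{k,\lceil(C_1/v)^{q/k}\rceil\}$ points gives $p_n(v)\le2\exp(-cnv^{q/k})$.

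Let $\x^*$ minimize $\nabla$. Given a base $\x$ and a set blocking it, $\x=\x^*$ has probability at most $p_{n-d-2}(\nabla(\x))$. So, by \eqref{eq:count},
\[
\E[Q_0(\x^*);t(\x^*)>A]\le C\tau_n\,\E\sum_{t(\x)>A}t\,e^{-ct^{q/k}}\le\varepsilon(A)\tau_n,
\]
where $\varepsilon(A)\to0$ as $A\to\infty$. Now
\[
\Delta_n\le Q_0(\x^*)\1(t(\x^*)>A)+\sum_{t(\x)\le A}(Q_0-Q_\eta)(\x)+\max_{t(\x)\le A}Q_\eta(\x),
\]
where an empty maximum is zero. All three terms have mean $O(\tau_n)$, which proves (v). The first two have total mean at most $(\varepsilon(A)+C_A\eta)\tau_n$. If $k\le q^2$, the third has second moment $O(\tau_n^2)$ by Lemma \ref{le:mom} and \eqref{eq:count}. Hence $\Delta_n/\tau_n$ is uniformly integrable, and the means converge in (iii) and (iv). This completes the proof of Theorem \ref{th:k}. \qed

\subsection{Proof of Theorem \ref{th:d}}

Take $k=d$, so that $q=2$. The dimensions $d=2,3,4$ and $d\ge5$ are the cases (ii)--(v) of Theorem~\ref{th:k}, with $\gamma=\int_0^1(1-\Phi(s))\,ds$. Since $\varphi_F^{-1}(s)\le C/s$, we have $\Phi>0$ and so $\gamma<1$.

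For the lower bound on $\gamma$ we may assume that the covariance matrix of $Y$ is $L^2I$. In the plane, triangles maximize the isotropic constant $L$ \cite{CCG,Sa}, so $L^4\le1/108$. The measure $\nu$ is $\pi/2$ times the law of a line through $Y_1$ with uniform direction. Under this law, $b(F)=\frac12\E\dist(Y,F)$ has second moment at most $L^2/2$. Jensen's inequality gives $\beta\ge\pi/L^2$.

It also gives $\varphi_F(t)\ge e^{-tb(F)}$, whence $\Phi(s)\le e^{-\beta\ln^2s}$. So the limit law dominates that of $e^{-R}$, where $\P(R>r)=e^{-\beta r^2}$. Therefore
\[
\gamma\ge e^{-\E R}=e^{-\frac12\sqrt{\pi/\beta}}\ge e^{-L/2}>0.85 .
\]
This proves Theorem \ref{th:d}. \qed

\section{Proof of Theorem \ref{th:1}}

As in \cite{RT}, we compare the degree of a point with its conditional mean and bound the effect of a single further point. We shall prove
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}n^{1-d}\,\E\deg_1(\xi_n)\ge M,\qquad \E\big(n^{1-d}\deg_1(\xi_n)-M\big)_+\to0 .
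\end{equation}
Together these imply convergence in $L^1$. The statements about $M$ in the plane are proved in the appendix.

\subsection{The lower bound}

By \eqref{eq:exp} and Lemma \ref{le:a}, $\E_x\deg_1(x)=n^{d-1}(f(x)+o(1))$ uniformly in $x$. The set $B=\{x\in K:f(x)>M-\varepsilon\}$ has positive volume. Except with exponentially small probability, it contains at most $(1+\varepsilon)n\l_d(B)$ points of $\xi_n$. Taking expectations in
\[
\sum_{x\in\xi_n\cap B}\deg_1(x)\le|\xi_n\cap B|\deg_1(\xi_n)
\]
and letting $\varepsilon\to0$ gives the first half of \eqref{eq:goal}.

\subsection{A concentrated majorant}

Let $r=n^{-9/10}$. Consider $x,x'\in\xi_n$ with $\|x-x'\|\le r$, where $x'=x$ is allowed. Let $\zeta$ consist of the points of $\xi_n$ at distance more than $r$ from $x$. Call a simplex with vertex $x$ \emph{degenerate} if all its facets through $x$ have $\nabla<n^{-1/100}$. Let $Z(x,x')$ count the small simplices $[x,\y]$, $\y\subset\zeta$, that are degenerate or have no point of $\zeta\cup\{x'\}$ in their interior. For $S=[x,Y_1,\dots,Y_d]$ and $V=\l_d(S)$ put
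\[
\psi_n(x,x')=\frac n{d!}\,\E[e^{-nV};x'\notin S^o].
\]
By Lemma \ref{le:a}, $\psi_n(x,x')\le\psi_n(x,x)=f(x)+o(1)$ uniformly.

\begin{lemma}\label{le:Z}
We have $\E\max\big(n^{1-d}Z(x,x')-\psi_n(x,x')\big)_+\to0$, where the maximum is over all such pairs.
\end{lemma}

\begin{proof}
Condition on $x$ and $x'$. Write $\nabla'=\nabla(x,Y_1,\dots,Y_{d-1})$. By \eqref{eq:basic} with $s=3/2$, the simplex $S$ is small and degenerate with probability at most
\[
C\ell n^{-1}\,\E[1/\nabla';\nabla'<n^{-1/100}]\le C\ell n^{-1-1/200}.
\]
Since $nr^d\to0$, the interior of a small simplex misses $\zeta$ with probability at most $(1+o(1))e^{-nV}$. Hence $\E_{x,x'}Z\le n^{d-1}(\psi_n(x,x')+o(1))$ uniformly.

Next we bound, on $\cG$, the change of $Z$ when a point $z\ne x,x'$ is deleted. There is no change if $\|z-x\|\le r$. Otherwise the simplices lost are small and have $x$ and $z$ as vertices. There are at most $C\ell n^{d-2}/\|z-x\|$ simplices of this kind. A simplex gained is small, is not degenerate, and contains $z$. It has a facet $G\ni x$ with $\nabla\ge n^{-1/100}$, and $[G,z]$ is a simplex of the kind just counted. Moreover, $G$ is a facet of at most $C\ell n^{1/100}$ small simplices. So the change is at most
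\[
g(z)=C\ell^2n^{d-2+1/100}\,\|z-x\|^{-1}\1(\|z-x\|>r).
\]
Outside $\cG$ it is at most $n^d$.

Reveal the other points $Y_1,Y_2,\dots$ in turn, and let $D_i$ be the martingale differences of $Z$. Comparing $Z$ with its value after deleting $Y_i$ shows that
\[
|D_i|\le g(Y_i)+\E g(Y)+n^d(\pi_i+\pi_{i-1}),
\]
where $\pi_i$ is the conditional probability of $\cG^c$ after $i$ steps. We use Burkholder's inequality $\E(\sum D_i)^4\le C\,\E(\sum D_i^2)^2$ \cite{Bu}. Over $K\cap\{\|z-x\|>r\}$, the integrals of $\|z-x\|^{-2}$ and $\|z-x\|^{-4}$ are $O(\ln n)$ and $O(r^{-2})$. Therefore
\begin{align*}
\E_{x,x'}(Z-\E_{x,x'}Z)^4&\le C\big(n^2(\E g(Y)^2)^2+n\,\E g(Y)^4+n^{4d+2}\pi_0\big)\\
&\le Cn^{4(d-1)-11/10}+Cn^{4d+2}\pi_0 .
\end{align*}
The expected number of pairs is at most $n+Cn^2r^d=O(n)$. Summing over them and using Lemma~\ref{le:good}, we get $n^{1-d}\max|Z-\E_{x,x'}Z|\to0$ in $L^4$.
\end{proof}

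\subsection{The upper bound for the case $d\ge3$}

Let $N(x)$ be the number of other points within distance $r$ of $x$. On $\cG$, in every dimension,
\begin{equation}\label{eq:N}
\deg_1(x)\le Z(x,x)+n^{d-1}N(x).
\end{equation}
For $d\ge3$ we have $\E\sum_xN(x)\le Cn^2r^d\to0$. So Lemma \ref{le:Z} gives the second half of \eqref{eq:goal}. \qed

\subsection{The upper bound for the case $d=2$}

Now $\E\sum_xN(x)(N(x)-1)\le Cn^3r^4\to0$, so \eqref{eq:N} deals with all points with $N(x)\ne1$. A single close neighbour $x'$ can create a linear number of empty triangles at $x$, so we must also count the triangles it destroys. On $\cG$ we have $\deg_1(x)\le Z(x,x')+\deg_2(\{x,x'\})$. By Lemma \ref{le:Z} and \eqref{eq:approx} with $k=d=2$, it suffices to prove
\begin{equation}\label{eq:plane}
\limsup_{n\to\infty}\big(\psi_n(x_n,x_n')+\varphi_{F_n}(t_n)\big)\le M
\end{equation}
for all sequences $x_n$ and $x_n'=x_n+t_nu_n/n$ in $K$, where $t_n>0$, $\|u_n\|=1$ and $F_n=x_n+\R u_n$.

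Passing to a subsequence, let $x_n\to x$, $u_n\to u$ and $t_n\to t\in[0,\infty]$. If $t=\infty$, then $\varphi_{F_n}(t_n)\to0$ and \eqref{eq:plane} holds. If $x\in\partial K$, then \eqref{eq:f} gives $f(x)=4$, and $4+1<M$ by Lemma \ref{le:geom}. So let $x\in K^o$ and $t<\infty$.

For $\vartheta\in[0,\pi)$ put $e=(\cos\vartheta,\sin\vartheta)$, and let $e^\perp$ be its rotation by $\pi/2$. Let $\rho$ and $\rho'$ be the distances from $x$ to $\partial K$ in the directions $e$ and $-e$, and let $\omega=t|\langle u,e^\perp\rangle|/2$. In polar coordinates,
\[
\varphi_{F_n}(t_n)\to\int_0^\pi\Big(\int_0^\rho se^{-\omega s}ds+\int_0^{\rho'}se^{-\omega s}ds\Big)d\vartheta .
\]
To estimate $\psi_n$, write $Y_i=x_n+s_ie+(v/n)e^\perp$ for $i=1,2$. Then
\[
dY_1\,dY_2=n^{-1}|s_1-s_2|\,ds_1\,ds_2\,dv\,d\vartheta,\qquad nV=|v|\,|s_1-s_2|/2 .
\]
Suppose that $s_1,s_2\in(-\rho',\rho)$ have opposite signs and that $v/\langle u,e^\perp\rangle>t$. Then for large $n$ we have $Y_1,Y_2\in K$ and $x_n'\in S^o$. Fatou's lemma and integration over $v$ give
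\[
\liminf_{n\to\infty}\frac n2\,\E[e^{-nV};x_n'\in S^o]\ge2\int_0^\pi\!\!\int_0^\rho\!\!\int_0^{\rho'}e^{-\omega(s+s')}ds'\,ds\,d\vartheta .
\]
So the left side of \eqref{eq:plane} is at most $f(x)+\int_0^\pi h\,d\vartheta$, where
\begin{equation}\label{eq:h}
h=\int_0^\rho se^{-\omega s}ds+\int_0^{\rho'}se^{-\omega s}ds-2\int_0^\rho\!\!\int_0^{\rho'}e^{-\omega(s+s')}ds'\,ds .
\end{equation}
Lemmas \ref{le:h} and \ref{le:geom} in the appendix show that this is at most $M$. \qed

\subsection{Appendix}

Put $D=\rho^2-4\rho\rho'+\rho'^2$.

\begin{lemma}\label{le:h}
For all $\rho,\rho',\omega\ge0$, the quantity \eqref{eq:h} satisfies $h\le\frac12D_+$.
\end{lemma}

\begin{proof}
For $\omega=0$ we have $h=D/2$. Otherwise rescale so that $\omega=1$. With $P_j=\rho^j+\rho'^j$,
\[
e^{\rho+\rho'}h=(1-\rho)e^{\rho'}+(1-\rho')e^{\rho}-2=\sum_{j\ge2}\frac{P_j-j\rho\rho'P_{j-2}}{j!}.
\]
The numerators for $j=2,3$ are $D$ and $(\rho+\rho')D$. For $j\ge4$ the numerator is at most $P_{j-2}D$, because $P_j\le P_2P_{j-2}$. So the sum is at most $D_+\sum_{j\ge2}(\rho+\rho')^{j-2}/j!\le\frac12D_+e^{\rho+\rho'}$.
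\end{proof}

Let $K$ be planar, and let $\rho,\rho'$ be defined from $x\in K$ as above. Since $\int_0^\pi(\rho^2+\rho'^2)\,d\vartheta=2$,
\begin{equation}\label{eq:f}
f(x)=2\int_0^\pi(\rho+\rho')^2d\vartheta=8-2\int_0^\pi(\rho-\rho')^2d\vartheta .
\end{equation}
Hence $f\le8$, with equality at a centre of symmetry.

\begin{lemma}\label{le:geom}
We have $M\ge68/9$, and $f(x)+\frac12\int_0^\pi D_+\,d\vartheta\le M$ for every $x\in K^o$.
\end{lemma}

\begin{proof}
By a theorem of Besicovitch \cite{Be}, $K$ has an inscribed affine regular hexagon $H$ of area at least $2/3$. Take its centre as the origin. By convexity, $K$ lies in the star formed by extending the sides of $H$, so $H\subset K\subset2H$. At the origin we thus have $|\rho-\rho'|\le(\rho+\rho')/3$ and $\int_0^\pi\min(\rho,\rho')^2d\vartheta\ge2/3$. It follows that
\[
\int_0^\pi(\rho-\rho')^2d\vartheta\le\frac13\int_0^\pi|\rho^2-\rho'^2|\,d\vartheta\le\frac13\Big(2-\frac43\Big)=\frac29,
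\]
and \eqref{eq:f} gives $M\ge68/9$.

Now let $x\in K^o$. The second claim is trivial if $D\le0$ in all directions. So assume that $x$ divides some chord in a ratio larger than $2+\sqrt3$, which exceeds $18/5$. Put
\[
\chi(\rho,\rho')=\tfrac89\big(\rho-\tfrac98\rho'\big)^2-\tfrac14D_+ .
\]
Then $\chi-\frac{17}{72}\rho'^2=(\rho-\rho')^2-\frac14D_+-\frac19(\rho^2+\rho'^2)$, and hence
\[
f(x)+\frac12\int_0^\pi D_+\,d\vartheta=\frac{68}9-2J,\qquad J=\int_0^\pi\Big(\chi-\frac{17}{72}\rho'^2\Big)d\vartheta .
\]
We show that $J\ge0$. The integrand is symmetric in $\rho,\rho'$ and homogeneous of degree two, so the sign of $J$ is affine invariant. We may therefore assume that $x=0$, that $K\subset\{x_2\ge-1\}$ and that $(0,\frac{18}5)\in K$.

Let the horizontal chord through $0$ be $[-w_1,w_2]$, and put $w=w_1+w_2$. Let $T$ be the triangle with apex $(0,\frac{18}5)$, base on $x_2=-1$, and sides through the endpoints of this chord. By convexity, $K$ contains the part of $T$ above the axis, and $T$ contains the part of $K$ below it. The second inclusion gives
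\begin{equation}\label{eq:neg}
\frac{17}{72}\int_0^\pi\rho'^2d\vartheta\le\frac{17}{72}\Big(2+\frac5{18}\Big)w<0.54\,w .
\end{equation}

Where $D\ge0$ we have $\chi=\frac{23}{36}\rho^2-\rho\rho'+\frac78\rho'^2$. So $\chi\ge0$ everywhere, and in the region $\rho\ge\frac98\rho'$ it increases in $\rho$ and decreases in $\rho'$. Let $\rho_0$ be the radial function of $T$, and let $\rho_1=1/\sin\vartheta$. Then $\rho\ge\rho_0$, $\rho'\le\rho_1$ and $\rho_0\le\frac{18}5\rho_1$. Consequently
\[
\chi(\rho,\rho')\ge\tfrac89\big(\rho_0-\tfrac98\rho_1\big)_+^2 .
\]
On the two sides of the vertical axis, $\rho_0/\rho_1=1/v$ with $v=\frac5{18}+|\cot\vartheta|/w_i$. This substitution yields
\[
\int_0^\pi\chi\,d\vartheta\ge\frac89\,w\int_{5/18}^{8/9}\Big(\frac1v-\frac98\Big)^2dv
=\Big(\frac{16}5-\frac5{16}-2\ln\frac{16}5\Big)w>0.56\,w .
\]
Together with \eqref{eq:neg} this gives $J>0$.
\end{proof}

\end{document}
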